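\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ks}{K_0^*}
\newcommand{\Ge}{G_{\mathrm{e}}}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\lsc}{lower semi\-con\-tin\-u\-ous}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{SR}{Interpolation in Stable Rank One}
\newtheorem*{McG}{McGibbon's Theorem}

\theoremstyle{definition}
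\newtheorem{parag}[theorem]{}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title[Interpolation and Cuntz semigroups]%
{Riesz interpolation in Grothendieck groups of Cuntz semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a unital C*-algebra and let $\Ks(A)$ be the Grothendieck
group of its Cuntz semigroup. Antoine, Bosa, Perera and Petzka asked
when $\Ks(A)$ has Riesz interpolation; it does if $A$ has stable rank
one. We prove that it does not always: interpolation fails for a
separable AH algebra of stable rank two. The proof studies bounded,
integer-valued \lsc\ functions, and it relies on the Sullivan
conjecture. On the other hand, for every $A$ one obtains an
interpolation group upon replacing Cuntz comparison by embedding of
Hilbert modules. Consequently, the norm-completion of $\Ks(A)$ is always
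a dimension group.
\end{abstract}

\maketitle

\section*{Introduction}

To a unital C*-algebra $A$, J. Cuntz \cite{Cuntz} attached a partially
ordered abelian group $\Ks(A)$, whose state space is the set $\DF(A)$ of
dimension functions of $A$. The main known result on the order structure
of this group is due to R. Antoine, F. Perera, L. Robert and H. Thiel
\cite[Theorem 4.1]{APRT}:

\begin{SR}
If $A$ is a unital C*-algebra of stable rank one, then $\Ks(A)$ is an
interpolation group.
\end{SR}

Interpolation had been obtained earlier under the extra assumption of
real rank zero \cite{Per}, for some simple algebras \cite{BPT}, and for
some continuous fields \cite{ABPP}. These works were motivated by the
conjecture of B. Blackadar and D. Handelman \cite{BH} that $\DF(A)$ is a
Choquet simplex, as is the state space of any interpolation group. That
conjecture has just been proved, by Z. Liu and T. Zhang \cite{LZ} and in
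\cite[Theorem 7.1]{Ma}, by means of Sylvester rank functions. Their
theorem concerns the state space, and it does not decide whether the
group itself has interpolation.\smallskip

Antoine, Bosa, Perera and Petzka ask for which $A$ the group $\Ks(A)$
has interpolation; see \cite[Problem 3.13]{ABPP} and
\cite[Section 12]{GP}. To our knowledge, no algebra was known for which
it does not. The usual pathologies of vector bundles disappear in
$\Ks$: over a finite-dimensional space, the class of a positive element
depends only on its rank function \cite[Section 6.2]{RT}.\smallskip

Our main result (Theorem~\ref{T:Main}) is that \emph{there is a separable
unital AH algebra $A$ of stable rank two such that $\Ks(A)$ is not an
interpolation group}. Thus the bound on the stable rank in the theorem
above is the best possible, and the Blackadar--Handelman conjecture
cannot be strengthened to interpolation in $\Ks(A)$.\smallskip

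We also locate the cause of the failure. For every unital C*-algebra,
embeddability of Hilbert modules satisfies interpolation up to a common
direct summand (Theorem~\ref{T:Emb}). Hence $\Ks(A)$ has interpolation
whenever Cuntz comparison is stably implemented by embeddings
(Corollary~\ref{C:Emb}), and its norm-completion has interpolation in all
cases (Theorem~\ref{T:Compl}). We do not obtain a necessary and
sufficient condition on $A$, and our example is not simple.\smallskip

The method has a parallel in F. Wehrung's paper \cite{Wehr}. There, the
norm-closed intervals of an Archimedean norm-complete dimension group are
identified with the affine \lsc\ functions that satisfy an integrality
condition at the discrete extremal states. Grothendieck groups of bounded
intervals thus become groups of differences of bounded \lsc\ functions,
and interpolants can be ruled out by playing semicontinuity against
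integrality, as in \cite[Example 2.8]{Wehr}. Here the role of an interval
is played by the Cuntz class of $a$, which is the supremum of the classes
of the elements $(a-\varepsilon)_+$, and the associated function is the
rank of $a$. An inequality between two such suprema can be checked on one
approximant at a time, with the same auxiliary summand serving over and
over. An interpolant, by contrast, yields a single bounded integer-valued
\lsc\ function, whose jumps add up. Counting jumps in this way is
familiar from the theory of differences of bounded semicontinuous
functions \cite{HOR}. To force the jumps we use C. A. McGibbon's
extension \cite{McG} of H. Miller's solution \cite{Mil} of the Sullivan
conjecture.

\section*{Notation and Terminology}

For ordered groups we follow \cite{Good86}. We put
$\ZZ^+=\{0,1,2,\dots\}$ and $\NN=\{1,2,\dots\}$. A partially ordered
abelian group is an \emph{interpolation group} if, whenever
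$x_i\leq y_j$ for $i,j\in\{1,2\}$ (in short, $x_1,x_2\leq y_1,y_2$), some
$z$ satisfies $x_1,x_2\leq z\leq y_1,y_2$. The same then holds for
nonempty finite families, and the positive cone has Riesz decomposition.
A \emph{dimension group} is an interpolation group that is also directed
and unperforated. For a compact convex set $\Delta$, we give the space
$\Aff(\Delta)$ of continuous affine real functions the pointwise order
and the supremum norm.\smallskip

Let $A$ be a unital C*-algebra. Matrices over $A$ are finite and may be
rectangular, $x\oplus y$ is the block diagonal sum, and $1_n$ is the
identity matrix of size $n$. For positive matrices $a$ and $b$, write
$a\precsim b$ if $a$ is a norm limit of matrices of the form $x^*bx$, and
$a\sim b$ if $a\precsim b\precsim a$. The classes $\cl{a}$ modulo $\sim$
form an ordered monoid under $\oplus$, the \emph{Cuntz semigroup} $W(A)$.
Its Grothendieck group is $\Ks(A)$, and $[a]$ is the image of $\cl{a}$
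there. The order is given by
\begin{equation}\label{Eq:Order}
[a]\leq[b]\quad\Longleftrightarrow\quad
a\oplus w\precsim b\oplus w\ \text{for some positive matrix}\ w,
\end{equation}
and $[1]$ is an order-unit. The states of $(\Ks(A),[1])$ are the
\emph{dimension functions}; we write $d(a)$ for $d([a])$.\smallskip

An \emph{AH algebra} is an inductive limit of finite direct sums of
corners of algebras $M_m(C(Y))$, with $Y$ compact metrizable. Vector
bundles are complex, and $\theta^n$ is the trivial bundle of rank $n$.

\section{Preliminaries; Cuntz classes, rank functions}\label{Prel}

\begin{parag}\label{Pa:Cuntz}
We shall use the following standard facts, for which see
\cite[Section 2]{Ror} or \cite{GP}. The set of all positive $a$ of a given
size such that $a\precsim b$ is norm-closed. It contains the positive
elements of the hereditary subalgebra generated by $b$. We have
$x^*x\sim xx^*$, and $a+b\sim a\oplus b$ if $ab=0$. If $a\precsim b$ and
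$\varepsilon>0$, then there is $x$ such that $x^*x=(a-\varepsilon)_+$ and
$xx^*$ lies in the hereditary subalgebra generated by $b$. On
projections, $\precsim$ is Murray--von Neumann subequivalence.
\end{parag}

In the next lemma, a single summand $w$ serves for infinitely many
comparisons.

\begin{lemma}\label{L:Glue}
Let $q_i$ \textup{($i\in\NN$)} be pairwise orthogonal central projections
of a unital C*-algebra. Let $u$, $v$, $w$ be positive matrices such that
$u=\sum_iq_iu$ in norm and $q_i(u\oplus w)\precsim q_i(v\oplus w)$ for all
$i$. Then $u\oplus w\precsim v\oplus w$.
\end{lemma}

\begin{proof}
Put $Q_l=q_1+\dots+q_l$. The relation $(Q_lu)\oplus w\precsim v\oplus w$
holds after multiplication by any of $q_1,\dots,q_l,1-Q_l$, and therefore
it holds. Now let $l$ tend to infinity.
\end{proof}

\begin{parag}\label{Pa:Rank}
Let $Y$ be a compact Hausdorff space and let $e$ be a positive matrix
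over $C(Y)$. The function $\rk e\colon y\mapsto\operatorname{rank}e(y)$
is integer-valued, \lsc, and bounded by the size of $e$. If it is
constant, then the nonzero eigenvalues of $e$ are bounded away from zero.
In that case the range projection of $e$ is continuous and Cuntz
equivalent to $e$, and it defines a vector bundle $\Ran e$. Hence, if $e$
and $f$ have constant ranks and $f\precsim e$, then $\Ran f$ is
isomorphic to a direct summand of $\Ran e$. If moreover the ranks are
equal, then $\Ran f\cong\Ran e$.
\end{parag}

\begin{definition}\label{D:Int}
Let $Y$ be a nonempty compact Hausdorff space.
\begin{itemize}
\item[(a)] The \emph{genus} of a line bundle over $Y$ is the least number
of continuous sections that have no common zero.

\item[(b)] Let $a$ and $c$ be positive matrices over $C(Y)$. An
\emph{interpolant} for $(a,c)$ is a pair $(e,f)$ of positive matrices
over $C(Y)$ such that
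\begin{equation}\label{Eq:Int}
f\precsim e\precsim 1\oplus f,\qquad
1\oplus c\oplus f\precsim a\oplus e,\qquad
c\oplus e\precsim a\oplus f.
\end{equation}
Its \emph{oscillation} is $\max\rho-\min\rho$, where $\rho=\rk e+\rk f$.
\end{itemize}
\end{definition}

With $\xi=[a]-[c]$, the relations \eqref{Eq:Int} witness the inequalities
$0,[1]-\xi\leq[e]-[f]\leq\xi,[1]$.

\begin{lemma}\label{L:Jump}
Let $X$ be a compact Hausdorff space, let $k\in\NN$, and let $p$ be a
projection of rank one over $C(X)$ such that $L=\Ran p$ has genus greater
than $k$. Then every interpolant $(e,f)$ for $(p,0)$ has oscillation at
least $k$.
\end{lemma}

\begin{proof}
Put $\rho=\rk e+\rk f$.\smallskip

\noindent{\bf Claim.} {\sl If $\rho$ is constant on a closed subset $Z$
of $X$, then $L$ is trivial over $Z$.}\smallskip

\noindent{\it Proof of Claim.}
Two \lsc\ functions with constant sum are continuous. After splitting $Z$
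into finitely many clopen parts, we may thus assume that $\rk e$ and
$\rk f$ are constant on $Z$. Let $E$ and $F$ be the corresponding bundles
over $Z$. Since $f\precsim e\precsim1\oplus f$, the rank of $E$ exceeds
that of $F$ by $0$ or by $1$.

In the first case, \eqref{Eq:Int} and \ref{Pa:Rank} give $E\cong F$ and
$\theta^1\oplus F\cong L\oplus E$. In the second case they give
$E\cong\theta^1\oplus F$ and $E\cong L\oplus F$. In both cases
$L\oplus F\cong\theta^1\oplus F$. Taking top exterior powers, we get
$L\otimes\det F\cong\det F$, so that $L$ is trivial over $Z$.
\qed~Claim.\smallskip

Put $X_0=X$. Suppose that a nonempty closed set $X_j$ has been defined.
The set of points where $\rho|_{X_j}$ is minimal is closed. By the Claim
and the Tietze extension theorem, some section $\sigma_j$ of $L$ over $X$
has no zero on that set. Put $X_{j+1}=\{x\in X_j\colon\sigma_j(x)=0\}$.
Then $\rho\geq1+\min_{X_j}\rho$ on $X_{j+1}$.

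The set $X_j$ is the common zero set of $j$ sections, so it is nonempty
for all $j\leq k$. On $X_k$ we have $\rho\geq k+\min_X\rho$.
\end{proof}

\section{Line bundles of large genus whose double is stably
trivial}\label{Genus}

\begin{parag}\label{Pa:BK}
We recall what we need about the Bousfield--Kan completion at the prime
$2$, see \cite[Chapters I and VI]{BK}. It assigns to a simplicial set $P$,
functorially, a tower $\dots\to R_1P\to R_0P$ of Kan fibrations between
Kan complexes, together with a natural map from $P$ to the limit
$\widehat P$ of the tower. Suppose that $P$ is the singular complex of a
simply connected finite complex. Then each $R_nP$ is simply connected
with finite homotopy groups, and $P\to\widehat P$ is an isomorphism on
homology with coefficients in $\FF_2$. Furthermore, $\widehat P$ is
connected, and up to homotopy it is the factor at $2$ of the profinite
completion of $P$.
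\end{parag}

The following extension of Miller's theorem is the main result of
\cite{McG}.

\begin{McG}
The space of based maps from a connected infinite loop space with torsion
fundamental group to the profinite completion of a finite nilpotent CW
complex is weakly contractible.
\end{McG}

By Bott periodicity, $\SU=\bigcup_n\SU(n)$ is a simply connected infinite
loop space. Let $\Gamma$ be the group of order two. It acts freely on
$\SU$, and on each $\SU(n)$ with $n\geq2$, through left multiplication by
\[
\sigma=\operatorname{diag}(-1,-1,1,1,\dots).
\]
It acts on spheres through the antipodal map.

\begin{lemma}\label{L:NoOdd}
For every $m\geq2$, there exists $n\geq2$ such that no continuous map
$\SU(n)\to S^m$ is $\Gamma$-equivariant.
\end{lemma}

\begin{proof}
Suppose that there is an equivariant map for every $n\geq2$. Let $T_n$,
$T$ and $P$ be the singular complexes of $\SU(n)$, $\SU$ and $S^m$. Thus
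$T=\bigcup_nT_n$, and $\Gamma$ acts freely on $T$. By functoriality,
$\Gamma$ acts on each $R_nP$ and on $\widehat P$.\smallskip

\noindent{\bf Claim.} {\sl There is an equivariant map
$T\to\widehat P$.}\smallskip

\noindent{\it Proof of Claim.}
Let $\mathcal M_n=\Map^\Gamma(T_n,R_nP)$ be the simplicial set of
equivariant maps. It is nonempty by assumption. It is the space of
sections of a fibration over $T_n/\Gamma$ with fibre $R_nP$. The base is
the singular complex of the closed manifold $\SU(n)/\Gamma$, and the fibre
is connected with finite homotopy groups. By obstruction theory,
$\pi_0(\mathcal M_n)$ is finite.

Since $\Gamma$ acts freely on $T_{n+1}$, both maps in
\[
\mathcal M_{n+1}\longrightarrow\Map^\Gamma(T_{n+1},R_nP)
\longrightarrow\mathcal M_n
\]
are Kan fibrations. An inverse sequence of nonempty finite sets has
nonempty limit, so we can choose compatible components of the
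$\mathcal M_n$. Lifting successively along the fibrations, we obtain
compatible vertices in these components. They form a vertex of
$\varprojlim\mathcal M_n=\Map^\Gamma(T,\widehat P)$.
\qed~Claim.\smallskip

Let $\Gamma$ act by conjugation on $\mathcal M=\Map(T,\widehat P)$.
Evaluation at a base point is a fibration $\mathcal M\to\widehat P$. Its
fibre is weakly contractible, by \ref{Pa:BK} and McGibbon's Theorem.
Hence the inclusion $\widehat P\to\mathcal M$ of the constant maps is a
weak equivalence. This inclusion is equivariant. Therefore the composite
$P\to\widehat P\to\mathcal M$ is an equivariant $\FF_2$-homology
isomorphism, and for the Borel constructions we get
\[
H^*(E\Gamma\times_\Gamma\mathcal M;\FF_2)\cong
H^*(E\Gamma\times_\Gamma P;\FF_2)\cong H^*(\RR\mathrm{P}^m;\FF_2).
\]
By the Claim, $\Gamma$ fixes a vertex of $\mathcal M$. So the projection
$E\Gamma\times_\Gamma\mathcal M\to B\Gamma$ has a section, and
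$H^{m+1}(B\Gamma;\FF_2)=\FF_2$ embeds into
$H^{m+1}(\RR\mathrm{P}^m;\FF_2)=0$. This is absurd.
\end{proof}

\begin{proposition}\label{P:Genus}
For every $k\in\NN$, there are an integer $n\geq2$, a closed manifold $X$
of dimension $n^2-1$, and a projection $p\in M_n(C(X))$ of rank one such
that $\Ran p$ has genus greater than $k$ and
\begin{equation}\label{Eq:Double}
2\cl{p}+(n-2)\cl{1}=n\cl{1}\quad\text{in}\ W(C(X)).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $k\geq2$. Take $n$ from Lemma~\ref{L:NoOdd} for
$m=2k-1$. Put $X=\SU(n)/\Gamma$, and let $L$ be the quotient of
$\SU(n)\times\CC$ by the involution $(g,t)\mapsto(\sigma g,-t)$. A family
of $k$ sections of $L$ without a common zero is an equivariant map
$\SU(n)\to\CC^k\setminus\{0\}$, which could be normalized to a map into
$S^{2k-1}$. So the genus of $L$ is greater than $k$.

The bundle $L\oplus L\oplus\theta^{n-2}$ is the quotient of
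$\SU(n)\times\CC^n$ by $(g,v)\mapsto(\sigma g,\sigma v)$, and the map
$(g,v)\mapsto g^{-1}v$ identifies it with $\theta^n$. Let $p$ be the
projection onto the image of the first copy of $L$.
\end{proof}

\section{Bounded lower semicontinuous functions and the failure of
interpolation}\label{Fail}

Until the end of Lemma~\ref{L:Osc}, we fix $k\in\NN$ and take $n$, $X$,
$p$ from Proposition~\ref{P:Genus}. We also fix a sequence
$(x_i)_{i\in\NN}$ in $X$ of which every point of $X$ is a cluster point.
We shall stack copies of $X$ in such a way that each new layer adds $1$
to the size of the matrices, but $k$ to the oscillation of any
interpolant.

\begin{parag}\label{Pa:Tree}
We define compact metrizable spaces $Y_r$ and matrices
$a_r,c_r\in M_{n+r}(C(Y_r))$ by induction on $r\in\ZZ^+$. Put $Y_0=X$,
$a_0=p$ and $c_0=0$.

Let $\Omega$ be the one-point compactification of $\NN\times Y_r$, and let
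$Y_{r+1}$ be the closed subspace
\[
(X\times\{\infty\})\cup\{(x_i,(i,y))\colon i\in\NN,\ y\in Y_r\}
\]
of $X\times\Omega$. We regard it as the disjoint union of the closed set
$X$ and the clopen sets $\{i\}\times Y_r$. Let $\pi\colon Y_{r+1}\to X$ be
the first projection. By the choice of the $x_i$,
\begin{equation}\label{Eq:Nbhd}
\text{every open set that meets $X$ contains some $\{i\}\times Y_r$.}
\end{equation}

View $p$ as a matrix of size $n+r+1$ by adding zeros. For each $i$, choose
an isometry $w_i\colon\CC^{n+r}\to\CC^{n+r+1}$ such that
$w_iw_i^*=1-p(x_i)$. For $x\in X$ and $(i,y)\in\NN\times Y_r$, put
\begin{align*}
a_{r+1}(x)&=p(x),&
a_{r+1}(i,y)&=p(x_i)+i^{-1}w_ia_r(y)w_i^*,\\
c_{r+1}(x)&=0,&
c_{r+1}(i,y)&=i^{-1}\bigl(p(x_i)+w_ic_r(y)w_i^*\bigr).
\end{align*}
By induction, $0\leq c_r\leq a_r\leq1$. Both $a_{r+1}-p\circ\pi$ and
$c_{r+1}$ vanish on $X$ and have norm at most $1/i$ on $\{i\}\times Y_r$,
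so $a_{r+1}$ and $c_{r+1}$ are continuous. Over $\{i\}\times Y_r$,
identified with $Y_r$, we have
\begin{equation}\label{Eq:Piece}
a_{r+1}\sim1\oplus a_r\quad\text{and}\quad c_{r+1}\sim1\oplus c_r.
\end{equation}
Finally, $Y_r$ is a countable union of closed copies of $X$. By the
countable sum theorem, its covering dimension is $n^2-1$.
\end{parag}

\begin{lemma}\label{L:Rel}
For all $r\in\ZZ^+$, the equality
$2\cl{a_r}+(n-2)\cl{1}=2\cl{c_r}+n\cl{1}$ holds in $W(C(Y_r))$.
\end{lemma}

\begin{proof}
For $r=0$ this is \eqref{Eq:Double}. Assume it for $r$, and put
$a'=a_{r+1}-p\circ\pi$. This matrix is positive and orthogonal to
$p\circ\pi$. Pulling \eqref{Eq:Double} back along $\pi$, we get
\[
2\cl{a_{r+1}}+(n-2)\cl{1}=2\cl{a'}+n\cl{1}.
\]
It remains to prove that
$a'\oplus a'\oplus1_n\sim c_{r+1}\oplus c_{r+1}\oplus1_n$. Over
$\{i\}\times Y_r$ we have $a'\sim a_r$, so the induction hypothesis and
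\eqref{Eq:Piece} give there
\[
2\cl{a'}+n\cl{1}=2\cl{c_r}+(n+2)\cl{1}=2\cl{c_{r+1}}+n\cl{1}.
\]
Now apply Lemma~\ref{L:Glue} in both directions, with $w=1_n$ and with
$q_i$ the characteristic function of $\{i\}\times Y_r$.
\end{proof}

\begin{lemma}\label{L:Osc}
For all $r\in\ZZ^+$, every interpolant for $(a_r,c_r)$ has oscillation at
least $(r+1)k$.
\end{lemma}

\begin{proof}
For $r=0$ this is Lemma~\ref{L:Jump}. Assume it for $r$, let $(e,f)$ be an
interpolant for $(a_{r+1},c_{r+1})$, and let $\mu$ be the minimum of
$\rho=\rk e+\rk f$ on $Y_{r+1}$.

The restriction of $(e,f)$ to $X$ is an interpolant for $(p,0)$. By
Lemma~\ref{L:Jump}, the set $U$ on which $\rho\geq\mu+k$ meets $X$. Since
$\rho$ is \lsc\ and integer-valued, $U$ is open. By \eqref{Eq:Nbhd}, it
contains some $\{i\}\times Y_r$.

By \eqref{Eq:Piece}, the restriction of $(1\oplus e,1\oplus f)$ to
$\{i\}\times Y_r$ is an interpolant for $(a_r,c_r)$. The minimum of $\rho$
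on this set is at least $\mu+k$. By the induction hypothesis, its maximum
there is at least $\mu+k+(r+1)k$.
\end{proof}

We can now let $k$ vary.

\begin{theorem}\label{T:Main}
There are a separable unital AH algebra $A$ of stable rank two and
positive elements $\xi$, $\eta$ of $\Ks(A)$ such that $2\xi=2\eta$, and
hence $0,\eta-\xi\leq\xi,\eta$, while no $\zeta\in\Ks(A)$ satisfies
\begin{equation}\label{Eq:Zeta}
0,\eta-\xi\leq\zeta\leq\xi,\eta.
\end{equation}
In particular, $\Ks(A)$ is not an interpolation group.
\end{theorem}

\begin{proof}
For each $k\in\NN$, let $n_k$ be the integer given by
Proposition~\ref{P:Genus}, and carry out \ref{Pa:Tree} up to the step
$r_k=n_k^2$. Denote the resulting space and matrices by $Z_k$, $a^{(k)}$
and $c^{(k)}$. Put
\[
m_k=n_k+r_k\leq2r_k,\qquad B_k=M_{m_k}(C(Z_k)),
\]
and let $b^{(k)}\in B_k$ be a constant projection of rank one. Let $A$ be
the unitization of the $c_0$-direct sum of the $B_k$.

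The algebra $A$ is the limit of the sequence
$B_1\oplus\dots\oplus B_l\oplus\CC$, so it is a separable AH algebra. By
\cite[Proposition 1.7 and Theorem 6.1]{Rie}, the stable rank of $B_k$ is
$\lceil\lfloor\dim Z_k/2\rfloor/m_k\rceil+1$. This equals $2$, because
$3\leq\dim Z_k\leq m_k$. Stable rank does not increase under inductive
limits or quotients \cite[Theorems 5.1 and 4.3]{Rie}, so $A$ has stable
rank two.

Define positive elements of $A$ by
\[
a=(k^{-1}a^{(k)})_k,\qquad b=(k^{-1}b^{(k)})_k,\qquad
c=(k^{-1}c^{(k)})_k,
\]
and put $\xi=[a]-[c]$ and $\eta=[b]$. Both are positive, as $c\leq a$.
Identify matrices over $B_k$ with matrices over $C(Z_k)$. Then $b^{(k)}$
has class $\cl{1}$, and the unit of $B_k$ has class $m_k\cl{1}$. Since
$m_k\geq n_k-2$, Lemma~\ref{L:Rel} shows that the relation
\[
a\oplus a\oplus1_A\sim b\oplus b\oplus c\oplus c\oplus1_A
\]
holds in each $B_k$. By Lemma~\ref{L:Glue}, applied in both directions
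with $w=1_A$, it holds in $A$. Thus $2\xi=2\eta$. In particular
$\eta\leq2\xi$, that is, $\eta-\xi\leq\xi$.

Suppose that $\zeta=[e]-[f]$ satisfies \eqref{Eq:Zeta}. Each of the four
inequalities is witnessed by a summand as in \eqref{Eq:Order}. Adding all
four summands to both $e$ and $f$, we may assume that
\[
f\precsim e\precsim b\oplus f,\qquad
b\oplus c\oplus f\precsim a\oplus e,\qquad
c\oplus e\precsim a\oplus f.
\]
Choose $N\in\NN$ such that $e$ and $f$ have size at most $N$. For each
$k$, their components in $B_k$ are matrices over $C(Z_k)$ of size at most
$Nm_k$, and they form an interpolant for $(a^{(k)},c^{(k)})$. Its
oscillation is at most $2Nm_k$. By Lemma~\ref{L:Osc},
\[
(r_k+1)k\leq2Nm_k\leq4Nr_k.
\]
This is false for $k=4N$.
\end{proof}

Since $\zeta=0$ does not satisfy \eqref{Eq:Zeta}, the element $\xi-\eta$
has order exactly two. Its image in each $\Ks(B_k)$ is zero by
\cite[Section 6.2]{RT}, because $\rk a^{(k)}=1+\rk c^{(k)}$. So an
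interpolant exists in every summand, and what fails is a uniform bound on
its size.

\section{The monoid of Hilbert modules; the norm-completion}\label{Pos}

Throughout this section, $A$ is an arbitrary unital C*-algebra.

\begin{parag}\label{Pa:Mod}
For an $m\times n$ matrix $x$ over $A$, let $E(x)$ be the closure of $xA^n$
in the Hilbert module $A^m$. Write $x\sqsubseteq y$ if $E(x)$ is
isometrically isomorphic to a closed submodule of $E(y)$. On positive
elements this is Blackadar's subequivalence, see \cite{ORT}. It implies
$x^*x\precsim y^*y$. The converse holds if $A$ has stable rank one
\cite[Theorem 3]{CEI}, but not in general \cite[Example 5.6]{RT}. We shall
use two standard facts.

\begin{itemize}
\item[(i)] $E(x)\cong E(|x|)=E(x^*)$, through $xv\mapsto|x|v$.

\item[(ii)] If $x$ and $y$ both have $n$ columns, and
$\ker y\subseteq\ker x$ in every representation of $A$, then
$x\sqsubseteq y$.
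\end{itemize}

Indeed, under the hypothesis of (ii), every state of $M_n(A)$ that
vanishes at $y^*y$ vanishes at $x^*x$. Hence $|x|$ lies in the closed left
ideal generated by $|y|$, by \cite[Theorem 2.9.5]{Dix}. Taking adjoints
gives $E(|x|)\subseteq E(|y|)$.

The matrices over $A$, modulo the equivalence associated with
$\sqsubseteq$, form an ordered monoid under $\oplus$. By (i), every class
contains a positive matrix. Let $\Ge(A)$ be the Grothendieck group of this
monoid, ordered as in \eqref{Eq:Order} with $\sqsubseteq$ in place of
$\precsim$. The class of $1$ is an order-unit, and there is a natural
surjective positive homomorphism $\Ge(A)\to\Ks(A)$.
\end{parag}

The matrix $D$ in the next proof was suggested by the feedback
construction for unitary colligations. The verification does not depend
on that theory.

\begin{theorem}\label{T:Emb}
Let $a_1$, $a_2$, $b_1$, $b_2$ be positive matrices over $A$ such that
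$a_i\sqsubseteq b_j$ for all $i,j$. Then there are matrices $C$ and $D$
over $A$ such that
\[
a_i\oplus C\sqsubseteq D\sqsubseteq b_j\oplus C
\quad\text{for all}\ i,j\in\{1,2\}.
\]
Consequently, $\Ge(A)$ is an interpolation group.
\end{theorem}

\begin{proof}
Applying the given embeddings to the columns of $a_i$, we obtain matrices
$s_i$ and $t_i$ such that
\[
s_i^*s_i=t_i^*t_i=a_i^2,\qquad E(s_i)\subseteq E(b_1),\qquad
E(t_i)\subseteq E(b_2).
\]
Put $S=(s_1\ \ s_2)$, $T=(t_1\ \ t_2)$, $J=a_1^2\oplus(-a_2^2)$, and
\[
C=\begin{pmatrix}S\\T\end{pmatrix},\qquad
D=\begin{pmatrix}J&S^*\\T&0\end{pmatrix}.
\]
Exchanging $S$ and $T$ permutes the rows of $C$ and replaces $D$ by $D^*$.
Exchanging the indices of $a_1$ and $a_2$ changes $C$ and $D$ only by
permutations and changes of sign of rows and columns. So it suffices to
prove that $C\oplus a_1\sqsubseteq D\sqsubseteq C\oplus b_1$.

Put $S_1=(s_1\ \ 0)$ and $S_2=(0\ \ s_2)$. Then $J=S^*S_1-S_2^*S$, and
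therefore
\[
D'=D\begin{pmatrix}1&0\\-S_1&1\end{pmatrix}
=\begin{pmatrix}-S_2^*S&S^*\\T&0\end{pmatrix}
\]
satisfies $E(D')=E(D)$. In every representation,
$\ker(C\oplus S^*)\subseteq\ker D'$. Since
$E(S^*)\cong E(S)\subseteq E(b_1)$, we get $D\sqsubseteq C\oplus b_1$ from
\ref{Pa:Mod}(ii).

Now put $D''=D'(1\oplus s_1)$, so that $E(D'')\subseteq E(D)$. Let $(v,w)$
be in the kernel of $D''$ in some representation, with $v=(v_1,v_2)$. This
means that
\[
s_1^*s_1w=0,\qquad s_2^*Sv=s_2^*s_1w,\qquad Tv=0.
\]
The first equation gives $s_1w=0$ and $a_1w=0$. The second then shows that
$Sv$ is orthogonal to $s_2v_2$. As $s_1v_1=Sv-s_2v_2$, we obtain
\[
\|s_1v_1\|^2=\|Sv\|^2+\|s_2v_2\|^2.
\]
By the third equation,
$\|s_1v_1\|=\|t_1v_1\|=\|t_2v_2\|=\|s_2v_2\|$. Hence $Sv=0$. Thus
$\ker D''\subseteq\ker(C\oplus a_1)$, and
$C\oplus a_1\sqsubseteq D''\sqsubseteq D$.

Finally, let $x_1,x_2\leq y_1,y_2$ in $\Ge(A)$. After a translation, these
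are the classes of positive matrices $a_1$, $a_2$, $b_1$, $b_2$. After a
further translation by the four witnessing summands, we have
$a_i\sqsubseteq b_j$. The class of $D$ minus the class of $C$ then lies
between them.
\end{proof}

\begin{corollary}\label{C:Emb}
The following assertions hold.
\begin{itemize}
\item[\rm(a)] If $a_i\precsim b_j$ for all $i,j\in\{1,2\}$ and
$\varepsilon>0$, then there is $\zeta\in\Ks(A)$ such that
$[(a_i-\varepsilon)_+]\leq\zeta\leq[b_j]$ for all $i,j$. If $a_1$ and $a_2$
are projections, one can take $\varepsilon=0$.

\item[\rm(b)] Suppose that, whenever $a\precsim b$, there is $w$ such that
$a\oplus w\sqsubseteq b\oplus w$. Then $\Ks(A)$ is an interpolation group.
\end{itemize}
\end{corollary}

\begin{proof}
(a) By \ref{Pa:Cuntz}, $(a_i-\varepsilon)_+\sqsubseteq b_j$. For a
projection $a$, we have $(a-1/2)_+\sim a$.\smallskip

(b) In this case $\Ge(A)\to\Ks(A)$ is an isomorphism of ordered groups.
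\end{proof}

Part (b) contains the case of stable rank one. By part (a), every
interpolation problem coming from $K_0(A)$ can be solved in $\Ks(A)$,
although $K_0(A)$ itself may lack interpolation even in real rank zero
\cite{Good96}.\smallskip

We turn to the norm-completion. The next lemma belongs to the theory of
metric completions developed by Goodearl and Handelman \cite{GH} and by
Pardo \cite{Pard}. As we do not assume unperforation, we include a proof,
by successive interpolations in the manner of \cite[Section 2]{Wehr}.

\begin{lemma}\label{L:Compl}
Let $(G,u)$ be an interpolation group with order-unit and with nonempty
state space $\Delta$. Let $\phi\colon G\to\Aff(\Delta)$ be the natural map,
and let $H$ be the closure of $\phi(G)$, ordered pointwise. Then $(H,1)$ is
an Archimedean norm-complete dimension group with state space $\Delta$.
\end{lemma}

\begin{proof}
The group $H$ is directed, unperforated and Archimedean. Its order-unit
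norm is the supremum norm, so it is complete. A state of $H$ is determined
by its composite with $\phi$, so it is evaluation at a point of $\Delta$.
It remains to prove interpolation.\smallskip

\noindent{\bf Claim.} {\sl If $x\in G$, $\varepsilon>0$ and
$\phi(x)\leq\varepsilon$, then there is $v\in G$ such that $0,x\leq v$ and
$\phi(v)\leq2\varepsilon$.}\smallskip

\noindent{\it Proof of Claim.}
Choose $l,m\in\NN$ such that $\varepsilon<l/m<2\varepsilon$. Every state
is strictly positive at $lu-mx$, so some positive multiple of this element
is positive \cite[Theorem 4.12]{Good86}. Thus we may assume that
$mx\leq lu$.

Let $v$ be any upper bound of $0$ and $x$. Then
$0,mv-lu\leq mv,m(v-x)$; let $y$ lie in between. By two applications of
Riesz decomposition, $y$ is a sum of $m^2$ positive elements, each below
both $v$ and $v-x$. By interpolation, they have a common upper bound
$t\leq v,v-x$. Then $m^2t\geq y\geq mv-lu$. So $v'=v-t$ is again an upper
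bound of $0$ and $x$, and
\[
\phi(v')-l/m\leq(1-1/m)\bigl(\phi(v)-l/m\bigr).
\]
Finitely many repetitions of this step give the required element.
\qed~Claim.\smallskip

Let $f_1,f_2\leq g_1,g_2$ in $H$. For $n\in\ZZ^+$, choose
$x_{i,n},y_{j,n}\in G$ whose images are within $2^{-n}$ of $f_i$ and $g_j$,
respectively. Apply the Claim, with $\varepsilon=2^{1-n}$, to each of the
eight elements
\[
x_{i,n}-y_{j,n},\qquad x_{i,n+1}-x_{i,n},\qquad y_{j,n}-y_{j,n+1},
\]
and add the results. We obtain $v_n\geq0$ above all eight, such that
$\phi(v_n)\leq2^{5-n}$.

We construct $z_n\in G$ such that $x_{i,n}-v_n\leq z_n\leq y_{j,n}$ for all
$i,j$. Interpolation provides $z_0$. Given $z_n$, we have
\[
x_{i,n+1}-v_{n+1},\ z_n-v_n\ \leq\ y_{j,n+1},\ z_n+2v_n
\quad\text{for all}\ i,j,
\]
and we take $z_{n+1}$ in between. The sequence $(\phi(z_n))_n$ is Cauchy,
and its limit $h\in H$ satisfies $f_1,f_2\leq h\leq g_1,g_2$.
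\end{proof}

Suppose that $\DF(A)$ is nonempty. Let $H(A)$ be the closure of the image
of $\Ks(A)$ in $\Aff(\DF(A))$; this is the norm-completion of $\Ks(A)$.
Call a dimension function $d$ \emph{discrete} if the group $d(\Ks(A))$ is
cyclic.

\begin{theorem}\label{T:Compl}
The group $H(A)$ is an Archimedean norm-complete dimension group with
state space $\DF(A)$.

Furthermore, let $p\colon\DF(A)\to\RR\cup\{-\infty\}$ be convex and upper
semicontinuous, and let $q\colon\DF(A)\to\RR\cup\{+\infty\}$ be concave and
\lsc. Assume that $p\leq q$ and that, at each discrete extreme point $d$,
those of $p(d)$ and $q(d)$ that are finite belong to $d(\Ks(A))$. Then
$p\leq h\leq q$ for some $h\in H(A)$.
\end{theorem}

\begin{proof}
Liu and Zhang prove in \cite[Proposition 3.2]{LZ} that if $a\precsim b$
and $n\in\NN$, then there is a matrix $x$ such that $x^*x=a^{\oplus n}$ and
$xx^*$ lies in the hereditary subalgebra generated by $b^{\oplus(n+1)}$.
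Thus $a^{\oplus n}\sqsubseteq b^{\oplus(n+1)}$ for all $n$, and every state
of $\Ge(A)$ is monotone for $\precsim$. Therefore the surjection
$\Ge(A)\to\Ks(A)$ identifies the two state spaces, and the two groups have
the same image in $\Aff(\DF(A))$. The first assertion now follows from
Theorem~\ref{T:Emb} and Lemma~\ref{L:Compl}.

The group of values of $H(A)$ at $d$ lies between $d(\Ks(A))$ and its
closure. So one of these two groups of values is cyclic exactly when the
other is, and then they are equal. Hence the second assertion is
Wehrung's sandwich theorem \cite[Theorem 2.11]{Wehr}, applied to $H(A)$.
\end{proof}

\begin{problem}
Is $\Ks(A)$ an interpolation group for every \emph{simple} unital
C*-algebra $A$? What if $A$ has real rank zero? The proof of
Theorem~\ref{T:Main} depends on the integrality of ranks in
finite-dimensional representations.
\end{problem}

\begin{problem}
Does $\Ks(A)\otimes\QQ$ have interpolation for every unital C*-algebra
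$A$? The elements $\xi$ and $\eta$ of Theorem~\ref{T:Main} become equal in
this group.
\end{problem}

\end{document}
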